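# Separating two-parameter Poisson–Dirichlet processes by a single test function

Claude

*Autonomous unpublished manuscript*

Handa characterized the two-parameter Poisson–Dirichlet point process by its correlation functions and computed the Laplace transform of its probability generating functional. We determine when two such processes are already distinguished by the dilations of any one non-exponential test function, real-valued or positive definite. This happens exactly when their first correlation functions have a monotone ratio. It follows that a Dirichlet curve is injective unless its base measure is Cauchy or degenerate, which answers a question of Letac and Piccioni. The description of the fixed points of the Markov–Krein map expected by Handa also follows.

## 1. Introduction

Let $(V_i)$ have the Poisson–Dirichlet distribution $\mathrm{PD}(\alpha,\theta)$ of Pitman and Yor [10], where $0\le\alpha<1$ and $\theta>-\alpha$. We also admit the pair $(0,0)$, for which $(V_i)=(1,0,0,\ldots)$. Handa [2] found all correlation functions of the point process $\sum\delta_{V_i}$. The first is proportional to
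$$v^{-\alpha-1}(1-v)^{\alpha+\theta-1},\qquad 0<v<1. \tag{1.1}$$
From them he obtained a Laplace transform identity for the generating functional
$$\Pi_g(s)=E_{\alpha,\theta}\Big[\prod_{i:V_i>0} g(sV_i)\Big],\qquad s>0.$$
These results characterize the process when $g$ ranges over all test functions. We ask how much of the characterization survives when only one $g$ is available.

Exponentials $g(s)=e^{-cs}$ carry no information, since $\sum V_i=1$ gives $\Pi_g=g$. Call two parameter pairs *comparable* if
$$(\alpha_2-\alpha_1)\{(\alpha_2+\theta_2)-(\alpha_1+\theta_1)\}\ge0. \tag{1.2}$$
For nondegenerate processes this says that the two functions (1.1) have a monotone ratio. Our main result, Theorem 2.1, concerns test functions with $|g|\le 1$ that are real-valued or are characteristic functions. For distinct comparable pairs, every such $g$ other than an exponential separates the two processes, and it does so on every interval $(0,s_0)$ on which it is not exponential. For any other two pairs, some non-exponential real characteristic function fails to separate them.

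If $g$ is the characteristic function of a law $\nu$, then $\Pi_g$ is that of the law $\mathcal M_{\alpha,\theta}\nu$ of the random mean $\sum V_iX_i$. Here the $X_i$ are i.i.d. with law $\nu$ and independent of $(V_i)$. Exponentials correspond to Cauchy and degenerate laws, which are fixed by every $\mathcal M_{\alpha,\theta}$ (see Yamato [12] for $\alpha=0$). Lijoi and Regazzini [6] proved that $\mathcal M_{0,1}$ has no other fixed points. Handa ([2], Proposition 7.3) extended this to the line $\alpha+\theta=1$ and expected it to hold for all parameters.

Letac and Piccioni [5] asked more generally whether $\mathcal M_{0,s}\nu=\mathcal M_{0,t}\nu$ for some $0\le s<t$ forces $\nu$ to be Cauchy or degenerate. They proved this for a number of special pairs $(s,t)$. The cases $s=0$ and $t=2s$ reduce to smoothing equations with two weights, and so are covered by the theorem of Alsmeyer and Meiners [1], which allows finitely many nonzero weights. We know of no earlier answer for general $(s,t)$. Theorem 2.1 settles both questions, with no moment condition beyond the one used to define the means.

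Two guiding ideas come from Linnik's theory of identically distributed linear forms [7], [4]. The solutions are governed by the points at which two Mellin transforms agree, and an extra real point of agreement produces exceptional solutions. Here the linear forms are infinite and random, and Handa's identity is what makes their nonlinear terms manageable.

Section 2 states the theorem and sets up the transforms. Sections 3 and 4 treat comparable and incomparable parameters, respectively. Section 5 gives the consequences for random means.

## 2. The generating functional and its Laplace transform

For $0<\alpha<1$, let $\mathcal P_\alpha$ be the set of laws on $\mathbf R$ with a finite absolute moment of order $\alpha$. Let $\mathcal P_0$ be the set of laws that integrate $\log(1+|x|)$. We write $\psi_\nu$ for the characteristic function of $\nu$, restricted to $(0,\infty)$.

For $x<1$, let $\mathcal G_x$ consist of the measurable $g:(0,\infty)\to\mathbf C$ such that
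$$\int_0^\infty|1-g(z)|z^{-1-x}e^{-\lambda z}\,dz<\infty\quad\text{for some }\lambda>0.$$
These classes decrease as $x$ increases. They are stable under multiplication by $e_c(s):=e^{-cs}$, $c\in\mathbf C$.

Fix two distinct pairs $(\alpha_j,\theta_j)$, $j=1,2$, and put
$$\beta_j=-\theta_j,\qquad \delta_j=\alpha_j+\theta_j.$$
Label them so that $\alpha_1\le\alpha_2$, with $\delta_1<\delta_2$ if $\alpha_1=\alpha_2$. Then $\delta_2>0$, and (1.2) reads $\delta_1\le\delta_2$. We write $\Pi^j_g$ and $\mathcal M_j$ for the objects belonging to the $j$th pair.

**Theorem 2.1.** (i) *Suppose that $\delta_1\le\delta_2$. Let $g$ be either a real-valued member of $\mathcal G_{\alpha_2}$ with $|g|\le1$, or $\psi_\nu$ for some $\nu\in\mathcal P_{\alpha_2}$. Let $0<s_0\le\infty$. Then $\Pi^1_g=\Pi^2_g$ a.e. on $(0,s_0)$ if and only if $g=e_c$ a.e. on $(0,s_0)$ for some $c$ with $\operatorname{Re}c\ge0$.*

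(ii) *Suppose that $\delta_1>\delta_2$. Then there is a symmetric, absolutely continuous, non-Cauchy law $\nu\in\mathcal P_{\alpha_2}$ such that $\Pi^1_g=\Pi^2_g$ on $(0,\infty)$ for $g=\psi_\nu$.*

The "if" part of (i) is immediate from $\sum V_i=1$. To prepare for the rest, define, for $g\in\mathcal G_x$ and small $u>0$,
$$T_xg(u)=\frac{u^x}{\Gamma(1-x)}\int_0^\infty\frac{1-g(z)}{z^{1+x}}e^{-z/u}\,dz
=E\Big[\frac{1-g(u\xi_{1-x})}{\xi_{1-x}}\Big], \tag{2.1}$$
where $\xi_a$ is a gamma variable with shape $a$. This transform determines $g$ a.e.

We use two results from [2]; both are trivial for the pair $(0,0)$. First, by Theorem 3.2 there, if $g\in\mathcal G_\alpha$, then $\Pi_g$ is defined a.e., belongs to $\mathcal G_{-\theta}$ and satisfies
$$T_{-\theta}\Pi_g(u)=N_{\alpha,\theta}(T_\alpha g(u)),\qquad
N_{\alpha,\theta}(y)=\frac{1-(1+\alpha y)^{-\theta/\alpha}}{\theta}, \tag{2.2}$$
for all small $u$. The function $N_{\alpha,\theta}$ is defined by continuity when $\alpha\theta=0$. All we need is that $N_j:=N_{\alpha_j,\theta_j}$ is analytic near $0$, has real coefficients and satisfies $N_j(y)=y+O(y^2)$.

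Second, by Section 7 of [2], if $\nu\in\mathcal P_\alpha$, then $\sum V_i|X_i|<\infty$ a.s., $\psi_\nu\in\mathcal G_\alpha$, and
$$\Pi_{\psi_\nu}=\psi_{\mathcal M_{\alpha,\theta}\nu}. \tag{2.3}$$

For $x<y<1$, let $Z$ be $\mathrm{Beta}(1-y,y-x)$-distributed and put
$$K_{x,y}H(u)=E[H(uZ)/Z].$$
Let $K_{x,x}$ be the identity. Since $\xi_{1-y}$ has the law of $\xi_{1-x}Z$ with independent factors,
$$T_yg=K_{x,y}T_xg\qquad(g\in\mathcal G_y,\ x\le y). \tag{2.4}$$
For $\operatorname{Re}q>y$, the operator $K_{x,y}$ multiplies $u^q$ by
$$\kappa_{x,y}(q)=\frac{\Gamma(q-y)\Gamma(1-x)}{\Gamma(q-x)\Gamma(1-y)}.$$
We use this notation for $x>y$ as well. By (1.1), $E_{\alpha_j,\theta_j}[\sum V_i^q]=\kappa_{\beta_j,\alpha_j}(q)$. The ratio of these two Mellin transforms is
$$R(q)=\frac{\kappa_{\beta_2,\alpha_2}(q)}{\kappa_{\beta_1,\alpha_1}(q)}
=\frac{\kappa_{\alpha_1,\alpha_2}(q)}{\kappa_{\beta_1,\beta_2}(q)},\qquad \operatorname{Re}q>\alpha_2. \tag{2.5}$$
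We have $R(1)=1$. By Stirling's formula, uniformly as $|q|\to\infty$ in this half-plane,
$$R(q)\sim C_Rq^{\delta_1-\delta_2},\qquad C_R>0. \tag{2.6}$$

Below, functions of $u$ are considered on an interval $(0,u_0]$, which may be shortened finitely many times. The constant $C$ may change from line to line.

## 3. Comparable parameters

Assume throughout this section that $\delta_1\le\delta_2$. The first lemma shows where this assumption enters.

**Lemma 3.1.** *There is a random variable $W\in(0,1]$ with $E[W^{q-1}]=R(q)$ for $\operatorname{Re}q>\alpha_2$. Moreover, $R(\gamma)>1$ for $\alpha_2<\gamma<1$, and $|R(q)|<1$ for $\operatorname{Re}q\ge1$, $q\ne1$.*

**Proof.** The integral representation of $\Gamma'/\Gamma$ gives
$$\log R(q)=\int_0^\infty(e^{-(q-1)t}-1)\frac{\omega(t)}{t(e^t-1)}\,dt,$$
where
$$\omega(t)=e^{\alpha_2t}(1-e^{-\delta_2t})-e^{\alpha_1t}(1-e^{-\delta_1t}).$$
Under our assumptions $\omega(t)>0$ for every $t>0$. Take $-\log W$ to be the nonnegative infinitely divisible variable with no drift and Lévy density $\omega(t)/\{t(e^t-1)\}$. The two inequalities follow by taking real parts in the integral. $\square$

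Put $LH(u)=E[H(uW)/W]$. The next lemma is a statement of Choquet–Deny type.

**Lemma 3.2.** *Let $H$ be measurable on $(0,u_0]$, with $|H(u)|\le C_\gamma u^\gamma$ for every $\gamma<1$. If $H=LH$, then $H(u)=cu$ a.e. for some $c\in\mathbf C$.*

**Proof.** Set $S=-\log W$ and $h(x)=H(u_0e^{-x})/(u_0e^{-x})$. Then $h(x)=E[h(x+S)]$ for $x\ge0$, and $h(x)=O(e^{\varepsilon x})$ for every $\varepsilon>0$. Let $\hat h$ be the Laplace transform of $h$ on $\operatorname{Re}z>0$, and put $d=(1-\alpha_2)/2$. For $0<\operatorname{Re}z<d$, Fubini's theorem gives
$$\{R(1-z)-1\}\hat h(z)=k(z):=E\Big[\int_0^Se^{z(S-x)}h(x)\,dx\Big].$$
The function $k$ is holomorphic and bounded on $\operatorname{Re}z<d$, since $E[e^{aS}]<\infty$ for $a<2d$. As $0<E[S]<\infty$, we may subtract a constant from $h$ so that $k(0)=0$.

By Lemma 3.1, the only zero of $R(1-z)-1$ in $\operatorname{Re}z\le0$ is $z=0$. This zero is simple because $E[S]>0$. Hence $\hat h$ extends to an entire function.

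By (2.6), $R(1-z)$ has a limit as $|z|\to\infty$ in $\operatorname{Re}z<d$. Following the real axis shows that the limit is $P(W=1)<1$. Thus $\hat h$ is bounded on this half-plane. It is also bounded on $\operatorname{Re}z\ge d/2$ and tends to $0$ as $z\to+\infty$. Liouville's theorem gives $\hat h=0$. $\square$

Let $A=K_{\alpha_1,\alpha_2}$. We distinguish two cases. In each, the stated factorization follows from (2.5), because Mellin transforms determine laws.

* **Case I:** $\beta_2\le\beta_1$. Put $B=K_{\beta_2,\beta_1}$. Then $L=BA$.
* **Case II:** $\beta_1<\beta_2$. Put $B=K_{\beta_1,\beta_2}$. Then $A=BL=LB$, and $\tau:=\beta_2-\beta_1\le\alpha_2-\alpha_1<1$.

For $\gamma>\alpha_2$, let $\mathcal C_\gamma$ be the space of $C^1$ functions on $(0,u_0]$ with $|H(u)|+|uH'(u)|\le Cu^\gamma$. It is preserved by $A$, $B$ and $L$. In Case II we need to invert $B$, and we use a version of Marchaud's fractional derivative (see [11]). Put
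$$JH(u)=H(u)+\int_0^1\Big\{H(u)-\frac{H(uv)}v\Big\}\Lambda(dv),$$
where
$$\Lambda(dv)=\frac{\tau\,\Gamma(1-\beta_2)}{\Gamma(1-\tau)\Gamma(1-\beta_1)}\,v^{-\beta_1}(1-v)^{-1-\tau}\,dv.$$

**Lemma 3.3.** *In Case II, $JBH=H$ for $H\in\mathcal C_\gamma$. Moreover, for $m,H\in\mathcal C_\gamma$,*
$$J(mH)(u)=m(u)JH(u)+\int_0^1\{m(u)-m(uv)\}\frac{H(uv)}v\,\Lambda(dv). \tag{3.1}$$

**Proof.** Formula (3.1) is immediate from the definition.

For the first assertion, extend $H$ to a $C^1$ function on $(0,\infty)$ that vanishes for large $u$. Take Mellin transforms $\int_0^\infty(\cdot)u^{-q-1}du$ with $\beta_2<\operatorname{Re}q<\gamma$. The operator $B$ multiplies the transform by $\kappa_{\beta_1,\beta_2}(q)$. Both $G=BH$ and $uG'$ have absolutely convergent transforms, so
$$\int_0^\infty|G(u)-G(uv)/v|\,u^{-\operatorname{Re}q-1}du\le C(1-v)(1+v^{\operatorname{Re}q-1}).$$
Fubini's theorem therefore applies to $JG$. The beta integral shows that $J$ multiplies the transform by
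$$1+\int_0^1(1-v^{q-1})\Lambda(dv)=1/\kappa_{\beta_1,\beta_2}(q).$$
The continuous functions $JBH$ and $H$ thus have the same Mellin transform. $\square$

Now let $g$ be as in Theorem 2.1(i), and assume that $\Pi^1_g=\Pi^2_g$ a.e. on $(0,s_0)$. Put $F_j=T_{\alpha_j}g$. By (2.1) and (2.4),
$$\operatorname{Re}F_j\ge0,\qquad F_j(0+)=0,\qquad F_2=AF_1.$$
Both functions $\Pi_g^j$ are bounded by $1$ and they agree near $0$, so both belong to $\mathcal G_{\beta_1}\cap\mathcal G_{\beta_2}$. For every $s_1<s_0$, the difference $\zeta=T_{\beta_1}\Pi^1_g-T_{\beta_1}\Pi^2_g$ satisfies
$$|\zeta(u)|+|u\zeta'(u)|\le Cu^2e^{-s_1/u}. \tag{3.2}$$
Combining (2.2) with (2.4) for $\Pi_g^2$, we obtain
$$\begin{aligned}
N_1(F_1)-\zeta&=BN_2(AF_1)&&\text{in Case I},\\
B\{N_1(F_1)-\zeta\}&=N_2(AF_1)&&\text{in Case II}.
\end{aligned} \tag{3.3}$$
We first use positivity to improve the decay of $F_j$.

**Lemma 3.4.** *For every $\gamma\in(\alpha_2,1)$, we have $F_1,F_2\in\mathcal C_\gamma$.*

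**Proof.** It suffices to prove that
$$\int_0^\infty|1-g(s)|s^{-1-\gamma}\,ds<\infty. \tag{3.4}$$
Indeed, $k(s)=s^{-\alpha_j}e^{-s}$ satisfies $k(s)+|sk'(s)|\le Cs^{-\gamma}$, and the assertion then follows from (2.1).

If $g$ is the characteristic function of a variable with finite variance, (3.4) is clear. In all other cases we claim that
$$|F_j(u)|^2=o(\operatorname{Re}F_j(u))\qquad(u\downarrow0). \tag{3.5}$$
For real $g$ this follows from $F_j(0+)=0$. Otherwise $g=\psi_\nu$ with $X\sim\nu$ and $E[X^2]=\infty$. Then $F_j(u)=E[b(uX)]$, where
$$b(x)=\{(1-\mathrm ix)^{\alpha_j}-1\}/\alpha_j,$$
read as $\log(1-\mathrm ix)$ if $\alpha_j=0$. We have $|b(x)|\le|x|$ for all $x$. Also $x^2\le C\operatorname{Re}b(x)$ for $|x|\le1$, and $|b(x)|\le C\operatorname{Re}b(x)$ for $|x|\ge1$.

Given $M>0$, split the expectation according to the sizes of $|X|$ and $|uX|$. The Cauchy–Schwarz inequality gives
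$$|F_j(u)|\le Mu+\{C\,P(|X|>M)\operatorname{Re}F_j(u)\}^{1/2}+C\operatorname{Re}F_j(u).$$
By Fatou's lemma, $u^{-2}\operatorname{Re}F_j(u)\to\infty$. Letting $u\downarrow0$ and then $M\to\infty$ proves (3.5).

Since $E[W^{\gamma-1}]>1$, we can choose $\varepsilon,w_0\in(0,1/2)$ such that
$$a:=(1-2\varepsilon)E[W^{\gamma-1};W\ge w_0]>1.$$
By (3.5), on some interval $(0,u_1]$ we have $|N_j(F_j)-F_j|\le\varepsilon\operatorname{Re}F_j$ for $j=1,2$. Put $\rho=\operatorname{Re}F_1$ in Case I and $\rho=B\operatorname{Re}F_1$ in Case II. Taking real parts in (3.3) shows that the nonnegative function $\rho$ is bounded on $(0,u_1]$ and satisfies
$$\rho(u)+Cu\ge(1-2\varepsilon)L\rho(u).$$
Let $I(\eta)=\int_\eta^{u_1}\rho(u)u^{-1-\gamma}du$. For $0<\eta<u_1w_0$, integration gives
$$I(\eta)+C\ge(1-2\varepsilon)E\Big[W^{\gamma-1}\int_{\eta W}^{u_1W}\frac{\rho(v)}{v^{1+\gamma}}\,dv;\ W\ge w_0\Big]
\ge a\{I(\eta)-I(u_1w_0)\}.$$
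Since $a>1$, it follows that $I(0+)<\infty$.

In both cases $\rho(u)=E[\{1-\operatorname{Re}g(uZ)\}/Z]$ for some positive variable $Z$. Tonelli's theorem and the boundedness of $g$ therefore give
$$\int_0^\infty\{1-\operatorname{Re}g(s)\}s^{-1-\gamma}ds<\infty.$$
For real $g$ this is (3.4). For $g=\psi_\nu$ it says that $E|X|^\gamma<\infty$. This implies (3.4), because $\int_0^\infty|1-e^{\mathrm isx}|s^{-1-\gamma}ds=C|x|^\gamma$. $\square$

Fix $\gamma$ with $\max(\alpha_2,1/2)<\gamma<1$. For $c\in\mathbf C$, put
$$F_j^c=T_{\alpha_j}e_c=\{(1+cu)^{\alpha_j}-1\}/\alpha_j=cu+O(u^2),$$
with the same convention when $\alpha_j=0$. Write $\|H\|_{q,t}=\sup_{0<u\le t}u^{-q}|H(u)|$.

**Lemma 3.5.** *For each $c\in\mathbf C$, the function $\Delta=F_1-F_1^c$ satisfies*
$$\Delta=L\Delta+Y+\zeta \tag{3.6}$$
*near $0$, where, for every $q>\alpha_2$ and all small $t$,*
$$\|Y\|_{q,t}\le Ct^\gamma\|\Delta\|_{q,t}. \tag{3.7}$$
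*The constant $C$ does not depend on $t$.*

**Proof.** Since $\Pi^j_{e_c}=e_c$, the function $F_1^c$ satisfies (3.3) with $\zeta=0$. We can write
$$N_j(F_j)-N_j(F_j^c)=(1+m_j)(F_j-F_j^c),\qquad
m_j=\int_0^1N_j'\big(F_j^c+t(F_j-F_j^c)\big)\,dt-1.$$
By Lemma 3.4, $m_j\in\mathcal C_\gamma$. Now subtract the two versions of (3.3).

In Case I this gives (3.6) with $Y=B(m_2A\Delta)-m_1\Delta$, and (3.7) follows at once.

In Case II we subtract and then apply $J$. Lemma 3.3 gives $JA\Delta=JBL\Delta=L\Delta$, and hence (3.6) holds with
$$Y(u)=m_2(u)L\Delta(u)-m_1(u)\Delta(u)+\int_0^1\{m_2(u)-m_2(uv)\}\frac{A\Delta(uv)}v\,\Lambda(dv).$$
Here $|m_2(u)-m_2(uv)|\le Cu^\gamma(1-v)$. Also $\int_0^1(1-v)v^{q-1}\Lambda(dv)<\infty$, because $\tau<1$ and $q>\beta_1$. This proves (3.7). $\square$

**Proof of Theorem 2.1(i).** Put $q=2\gamma\in(1,2)$, so that $R(q)<1$. First apply Lemma 3.5 with $c=0$ and with exponent $\gamma$ in (3.7). It gives
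$$F_1=LF_1+Y_0,\qquad |Y_0(u)|\le Cu^q.$$
The series $Y_*=\sum_{n\ge0}L^nY_0$ converges and is $O(u^q)$. The difference $F_1-Y_*$ is fixed by $L$, and by Lemma 3.4 it satisfies the growth condition of Lemma 3.2. Since $F_1$ is continuous, we conclude that $F_1(u)=cu+O(u^q)$ for some $c\in\mathbf C$.

Next apply Lemma 3.5 with this $c$. Now $\|\Delta\|_{q,t}$ is finite. For any $0<s_1<s_0$, (3.2), (3.6) and (3.7) give
$$\|\Delta\|_{q,t}\le\{R(q)+Ct^\gamma\}\|\Delta\|_{q,t}+Ce^{-s_1/t}.$$
Hence $|\Delta(t)|\le Ct^qe^{-s_1/t}$ for small $t$. By (2.1), the function $f(z)=\{e^{-cz}-g(z)\}z^{-1-\alpha_1}$ has Laplace transform $O(e^{-s_1\lambda})$ as $\lambda\to+\infty$.

It follows that the entire function
$$\lambda\mapsto\int_0^{s_1}e^{\lambda(s_1-z)}f(z)\,dz,$$
which is of exponential type, is bounded on the positive real axis as well as on $\operatorname{Re}\lambda\le0$. By the Phragmén–Lindelöf principle in the two remaining quadrants, it is bounded, hence constant. Its limit at $-\infty$ is $0$, so $f=0$ a.e. on $(0,s_1)$.

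Letting $s_1\uparrow s_0$ gives $g=e_c$ a.e. on $(0,s_0)$. Finally, $|g|\le1$ forces $\operatorname{Re}c\ge0$. $\square$

**Remark.** The condition $|g|\le1$ alone does not suffice for complex $g$. The mechanism is that of complex smoothing equations [8]. Compare $(0,0)$ with $(0,\theta)$. As $\theta\to\infty$, we have $R(1+z/\log\theta)\to e^{-z}$ locally uniformly. For large $\theta$, Hurwitz's theorem and Lemma 3.1 therefore give a nonreal $q$ with $R(q)=1$ and $1/2<\operatorname{Re}q<1$.

Since $R(2\operatorname{Re}q)<1$, the map $Z\mapsto\sum V_i^qZ_i$ is a contraction, in the quadratic Wasserstein metric, on complex laws with mean $1$ and finite variance. If $Z$ has the fixed law, then
$$g(s)=E[\exp\{\mathrm i\operatorname{Re}(s^qZ)\}]$$
belongs to $\mathcal G_0$ and satisfies $|g|\le1$ and $\Pi_g=g$. It is not exponential, since $g(s)=1+\mathrm i\operatorname{Re}s^q+O(s^{2\operatorname{Re}q})$.

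## 4. Incomparable parameters

Assume now that $\delta_1>\delta_2$. Then
$$\tau:=\beta_2-\beta_1>\sigma:=\alpha_2-\alpha_1>0.$$
On the real axis, $R(q)\to\infty$ both as $q\downarrow\alpha_2$ and as $q\to\infty$. If $R'(1)\ne0$, there is therefore a point $p>\alpha_2$, $p\ne1$, with $R(p)=1$; fix one. If $R'(1)=0$, put $p=1$. We shall construct a solution whose leading term is $u^p$ in the first case and $-u\log u$ in the second.

Consider formal series
$$F(u)=\sum_{n\ge1}u^{np}P_n(\log u), \tag{4.1}$$
where the $P_n$ are real polynomials. Let $m$ be holomorphic on $\operatorname{Re}q>\alpha_2$ and real on the real axis. Define $[m]F$ by replacing each $P_n$ with
$$m(np+\partial)P_n:=\sum_{k\ge0}\frac{m^{(k)}(np)}{k!}P_n^{(k)}.$$
Then $[m_1][m_2]=[m_1m_2]$. Differentiating $K_{x,y}u^q=\kappa_{x,y}(q)u^q$ in $q$ shows that, for $x\le y\le\alpha_2$, the termwise action of $K_{x,y}$ is $[\kappa_{x,y}]$. As in Case II, we write $A=[\kappa_{\alpha_1,\alpha_2}]$ and $B=[\kappa_{\beta_1,\beta_2}]$.

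For a polynomial $P(y)=\sum a_ky^k$ and $\ell\ge1$, put $|P|=\sum|a_k|\ell^k$. This norm is submultiplicative.

**Lemma 4.1.** *There is a series* (4.1) *satisfying*
$$N_2(AF)=BN_1(F), \tag{4.2}$$
*with $P_1=1$ if $p\ne1$ and $P_1(y)=-y$ if $p=1$. For suitable constants $D$, $\ell$ and $C$, it satisfies $\deg P_n\le Dn$ and $|P_n|\le C^n$.*

**Proof.** Put $\widetilde N_j(y)=N_j(y)-y$ and
$$m=\kappa_{\alpha_1,\alpha_2}-\kappa_{\beta_1,\beta_2}=\kappa_{\alpha_1,\alpha_2}(1-1/R).$$
Equation (4.2) becomes
$$[m]F=Q(F):=B\widetilde N_1(F)-\widetilde N_2(AF). \tag{4.3}$$
Its first coefficient equation holds by the choice of $p$ and $P_1$. The $n$th coefficient of $Q(F)$ involves only $P_1,\ldots,P_{n-1}$. On polynomials, $m(np+\partial)$ is a power of $\partial$ times an invertible operator that preserves degrees. It is therefore onto, and (4.3) can be solved recursively. Fix one formal solution.

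Put $\eta=(p-\alpha_2)/2$ and $U_n=\{q:|q-np|\le\eta n\}$. These discs lie in $\operatorname{Re}q>\alpha_2$, and $|q|\asymp n$ on $U_n$. Stirling's formula gives
$$|\kappa_{x,y}|\asymp n^{x-y}\quad\text{on }U_n\qquad(x,y\le\alpha_2). \tag{4.4}$$
By (2.6), there is $n_0\ge2$ such that $|R|\ge2$ on $U_n$ for $n\ge n_0$. For these $n$ we have $|1/m|\le Cn^\sigma$ on $U_n$.

Choose $D\ge1$ with $\deg P_n\le Dn$ for $n<n_0$. Since $m(np)\ne0$ for $n\ge n_0$, induction extends this bound to all $n$. Take $\ell=\max(1,2D/\eta)$. On polynomials of degree at most $Dn$, differentiation then has norm at most $\eta n/2$. Cauchy's estimates show that, for such $P$ and any $k$ holomorphic near $U_n$,
$$|k(np+\partial)P|\le2\max_{U_n}|k|\cdot|P|. \tag{4.5}$$

On series obeying this degree bound, set
$$\|F\|_s=\sum_{n\ge1}n^sr^n|P_n|\qquad(s=0,\sigma),$$
where $r>0$ will be chosen below. All constants that follow are independent of $r$. We have $\|FG\|_s\le2^s\|F\|_s\|G\|_s$, so $\|\widetilde N_j(F)\|_s\le C\|F\|_s^2$ whenever $\|F\|_s$ is small. By (4.4), (4.5) and $\tau>\sigma$,
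$$\|AF\|_\sigma+\|BF\|_\sigma\le C\|F\|_0.$$
Consequently $\|Q(F)\|_\sigma\le C\|F\|_0^2$ whenever $\|F\|_0$ is below a fixed threshold.

Let $x_M$ be the $\|\cdot\|_0$-norm of the first $M$ terms of our formal solution. Apply (4.5) with $k=1/m$ to the coefficients with $n_0\le n\le M+1$. For $M\ge n_0-1$, this gives
$$x_{M+1}\le x_{n_0-1}+Cx_M^2,$$
provided $x_M$ is below the threshold. As $r\downarrow0$, we have $x_{n_0-1}\to0$. For small $r$, induction therefore gives $x_M\le2x_{n_0-1}$ for all $M$. Hence $|P_n|\le Cr^{-n}$. $\square$

It remains to realize this series by a probability measure. Adding a sufficiently wide Cauchy component will provide the required positivity.

**Proof of Theorem 2.1(ii).** Take $F$ from Lemma 4.1 and put $H=[\kappa_{\alpha_1,-1}]F$. By (4.4) and (4.5), the series $H$, $AF$, $N_1(F)$, $BN_1(F)$ and $N_2(AF)$ obey bounds of the same form as $F$. For each $\gamma\in(\alpha_2,p)$, their $n$th terms are at most $(C_\gamma|u|^\gamma)^n$ in modulus when $|u|\le1$ and $|\arg u|\le\pi/2$. They converge absolutely for small $|u|$, and the operators $K_{x,y}$ with $y\le\alpha_2$ may be applied term by term.

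In particular, as $|w|\to\infty$ in $\operatorname{Re}w>0$,
$$H(1/w)=\begin{cases}C_0w^{-p}(1+o(1)),&p\ne1,\\ w^{-1}(\log w+O(1)),&p=1,\end{cases} \tag{4.6}$$
where $C_0=\kappa_{\alpha_1,-1}(p)>0$. Define
$$\Phi(w)=w^{-1}\{1-H(1/w)\}.$$
We claim that $\operatorname{Re}\Phi(w)>0$ on $\operatorname{Re}w\ge c$ when $c$ is large. Write $\chi=\arg w$.

If $p>1$, then $\operatorname{Re}\Phi(w)=|w|^{-2}(\operatorname{Re}w+o(1))$, and the claim is clear.

If $p=1$, then
$$\operatorname{Re}\Phi(w)=|w|^{-2}\{\operatorname{Re}w-\cos(2\chi)\log|w|+O(1)\}.$$
The middle term is nonnegative for $|\chi|\ge\pi/4$. For $|\chi|<\pi/4$, it is dominated by $\operatorname{Re}w\ge|w|/\sqrt2$.

If $p<1$, then
$$\operatorname{Re}\Phi(w)=|w|^{-1}\cos\chi+|w|^{-1-p}\{-C_0\cos((1+p)\chi)+o(1)\}.$$
Choose $\chi_0<\pi/2$ with $(1+p)\chi_0>\pi/2$. For $|\chi|\le\chi_0$, the first term dominates. For $\chi_0<|\chi|<\pi/2$, both terms are positive when $|w|$ is large. This proves the claim.

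Fix such a $c$, large enough that $\Phi$ is holomorphic near $\operatorname{Re}w\ge c$. Since $\lambda\Phi(c+\lambda)\to1$ as $\lambda\to+\infty$, Nevanlinna's representation theorem gives a probability measure $\nu$ such that
$$\Phi(c+\lambda)=\int_{\mathbf R}\frac{\nu(dx)}{\lambda-\mathrm ix}
=\int_0^\infty e^{-\lambda s}\psi_\nu(s)\,ds\qquad(\operatorname{Re}\lambda>0).$$
By Stieltjes inversion, $\nu$ has density $\pi^{-1}\operatorname{Re}\Phi(c+\mathrm ix)$. This density is even, since the series has real coefficients. By (4.6), it is $O(|x|^{-1-\gamma})$ for every $\gamma<\min(p,1)$, so $\nu\in\mathcal P_{\alpha_2}$.

The law $\nu$ is not Cauchy. Otherwise we would have $\Phi(w)=1/(w+c')$ for some $c'$, and so $H(1/w)=c'/(w+c')$, contradicting (4.6).

Put $f(s)=e^{cs}\psi_\nu(s)$, so that $f\in\mathcal G_{\alpha_2}$. For small $u$, (2.1) gives
$$T_{-1}f(u)=1-u^{-1}\Phi(1/u)=H(u).$$
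By (2.4), it follows that $T_{\alpha_1}f=F$ and $T_{\alpha_2}f=AF$. From (2.3) and $\sum V_i=1$, we also have $\Pi_f^j(s)=e^{cs}\psi_{\mathcal M_j\nu}(s)$.

Since $\alpha_1<\alpha_2<1$,
$$E_{\alpha_1,\theta_1}\Big|\sum V_iX_i\Big|^{\alpha_2}\le\kappa_{\beta_1,\alpha_1}(\alpha_2)\,E|X_1|^{\alpha_2}<\infty.$$
Hence $\Pi_f^1\in\mathcal G_{\alpha_2}\subset\mathcal G_{\beta_2}$. Now (2.4), (2.2) and (4.2) give
$$T_{\beta_2}\Pi_f^1=K_{\beta_1,\beta_2}T_{\beta_1}\Pi_f^1=BN_1(F)=N_2(AF)=T_{\beta_2}\Pi_f^2.$$
Uniqueness of Laplace transforms and continuity yield $\psi_{\mathcal M_1\nu}=\psi_{\mathcal M_2\nu}$, as required. $\square$

## 5. The generalized Dirichlet process

The mean $\sum V_iX_i$ of the generalized Dirichlet process $\sum V_i\delta_{X_i}$ is defined equally well for $X_i\in\mathbf R^d$. Write $\nu\in\mathcal P_\alpha(\mathbf R^d)$ if the law of $\|X_1\|$ belongs to $\mathcal P_\alpha$. Following [5], call $\nu$ *Cauchy in $\mathbf R^d$* if its image under every linear form is Cauchy or degenerate.

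**Corollary 5.1.** *Let $d\ge1$, and take two distinct parameter pairs. The equivalence*
$$\mathcal M_{\alpha_1,\theta_1}\nu=\mathcal M_{\alpha_2,\theta_2}\nu
\quad\Longleftrightarrow\quad\nu\text{ is Cauchy in }\mathbf R^d$$
*holds for all $\nu\in\mathcal P_{\max(\alpha_1,\alpha_2)}(\mathbf R^d)$ if and only if the pairs satisfy* (1.2).

**Proof.** For $d=1$, use (2.3) and Theorem 2.1 with $s_0=\infty$. The functions $e_c$ with $\operatorname{Re}c\ge0$ are exactly the characteristic functions, on $(0,\infty)$, of Cauchy and degenerate laws.

For general $d$, the map $\mathcal M_{\alpha,\theta}$ commutes with taking images under linear forms, and these images determine a law. When (1.2) fails, place the law from Theorem 2.1(ii) on a coordinate axis. $\square$

**Corollary 5.2.** *Let $0\le\alpha<1$, and let $\nu\in\mathcal P_\alpha(\mathbf R^d)$ not be Cauchy in $\mathbf R^d$. Then:*

(i) *$\mathcal M_{\alpha,\theta}\nu\ne\nu$ for every $\theta>-\alpha$;*

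(ii) *the map $\theta\mapsto\mathcal M_{\alpha,\theta}\nu$ is injective on $(-\alpha,\infty)$.*

**Proof.** The pair $(0,0)$, for which $\mathcal M_{0,0}$ is the identity, is comparable with every pair. Any two pairs with the same $\alpha$ are also comparable. Apply Corollary 5.1. $\square$

Assertion (i) is the statement expected in Section 7 of [2]. Assertions (i) and (ii) with $\alpha=0$ answer the question of [5] for all $0\le s<t$ and in every dimension.

**Remark.** One family of coincidences between incomparable pairs is already known. For $\nu=(\delta_0+\delta_1)/2$ and $\theta>-1/2$, both $\mathcal M_{0,2\theta+1}\nu$ and $\mathcal M_{1/2,\theta}\nu$ equal $\mathrm{Beta}(\theta+1/2,\theta+1/2)$; see [3] and [9] for these means. Here $p=2$. Theorem 2.1(ii) shows that some coincidence occurs for every two incomparable pairs. We have not attempted to describe all the laws that produce one.

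## References

[1] Alsmeyer, G. and Meiners, M. (2013). Fixed points of the smoothing transform: two-sided solutions. *Probab. Theory Related Fields* **155** 165–199.

[2] Handa, K. (2009). The two-parameter Poisson–Dirichlet point process. *Bernoulli* **15** 1082–1116. arXiv:0705.3496.

[3] James, L.F., Lijoi, A. and Prünster, I. (2008). Distributions of linear functionals of two parameter Poisson–Dirichlet random measures. *Ann. Appl. Probab.* **18** 521–551.

[4] Kagan, A.M., Linnik, Yu.V. and Rao, C.R. (1973). *Characterization Problems in Mathematical Statistics.* New York: Wiley.

[5] Letac, G. and Piccioni, M. (2018). Dirichlet curves, convex order and Cauchy distribution. *Bernoulli* **24** 1–29. arXiv:1405.4744.

[6] Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple hypergeometric functions. *Ann. Probab.* **32** 1469–1495.

[7] Linnik, Yu.V. (1953). Linear forms and statistical criteria, I, II. *Ukrain. Mat. Zh.* **5** 207–243, 247–290.

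[8] Meiners, M. and Mentemeier, S. (2017). Solutions to complex smoothing equations. *Probab. Theory Related Fields* **168** 199–268.

[9] Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

[10] Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

[11] Samko, S.G., Kilbas, A.A. and Marichev, O.I. (1993). *Fractional Integrals and Derivatives: Theory and Applications.* Yverdon: Gordon and Breach.

[12] Yamato, H. (1984). Characteristic functions of means of distributions chosen from a Dirichlet process. *Ann. Probab.* **12** 262–267.
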